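\documentclass[a4paper,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\fvs}{\textsc{Feedback Vertex Set}}
\newcommand{\trihit}{\textsc{Triangle Hitting Set}}
\newcommand{\oct}{\textsc{Odd Cycle Transversal}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Subexponential Bounds for Cycle Hitting Problems on Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Cycle Hitting Problems on Disk Graphs}
\institute{}
\maketitle

\begin{abstract}
We revisit \trihit, \fvs, and \oct{} on disk graphs. An, Cho, and Oh [WADS 2023]
solved these problems in $2^{O(k^{c}\log k)}n^{O(1)}$ time with $c=4/5$, $9/10$,
and $19/20$, and with $c=2/3$, $7/8$, and $15/16$ when the disks are given.
We give a short proof that $c=2/3$ is achievable for all three problems from the
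graph alone, which implies all six bounds. As in earlier work, the algorithm for
\oct{} is randomized. All three results come from one treewidth bound, which we
prove by estimating the probability that two random paths meet.
\end{abstract}

\section{Introduction}
This paper concerns three vertex deletion problems. The input is a graph $G$ with
$n$ vertices and an integer $k$, and the task is to delete at most $k$ vertices so
that no triangle (\trihit), no cycle (\fvs), or no odd cycle (\oct) remains. All
three can be solved in $2^{O(k)}n^{O(1)}$ time on general graphs~\cite{book}. For
the last two, the exponent drops to $\tilde O(\sqrt k)$ on planar
graphs~\cite{bidim,planaroct} and on unit disk graphs~\cite{anoh,unitoct}.

Disk graphs include both of these classes. They are harder to handle because a
single disk can cover an arbitrarily complicated part of the graph. Lokshtanov et
al.~\cite{lok22} found the first subexponential parameterized algorithms for the
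three problems on disk graphs. An, Cho, and Oh~\cite{aco} improved them, giving one
set of bounds for \emph{robust} algorithms, which see only the graph, and a better
set for algorithms that are given the disks. Their proofs combine two branching
procedures, crown decompositions, higher-order Voronoi diagrams, clique-weighted
treewidth, and a structure theorem of~\cite{lok22} on disk arrangements.

Some of these bounds have since been improved; see Table~\ref{tab:results}. Berthe
et al.~\cite{pseudo,kick} treated \trihit{} and \fvs{} on pseudo-disk graphs.
Lokshtanov et al.~\cite{lok26} recently solved \fvs{} in
$2^{\tilde O(k^{2/3})}n^{O(1)}$ time on every class that excludes an induced minor,
using branching, structural lemmas on torsos, and the separator theorem for such
classes. Their framework requires the remaining graph to have bounded treewidth, so
it does not cover \trihit{} or \oct.

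\subsubsection{Our results.}
We solve all three problems robustly in $2^{O(k^{2/3}\log k)}n^{O(1)}$ time
(Theorems~\ref{thm:tri}, \ref{thm:fvs}, and~\ref{thm:oct}). This implies every
running time in~\cite{aco}. The exponent is new, as far as we know, for \oct{} and
for robust \trihit, but our main purpose is the simpler proof.

The proof has two steps. First, a greedy procedure finds a set $X$ that lies almost
entirely inside every solution and whose removal leaves a small vertex cover in
every neighborhood (Lemma~\ref{lem:light}). Second, we bound the treewidth of what
is left (Lemma~\ref{lem:main}). Large treewidth yields a random path that uses each
vertex rarely. Two copies of this path meet with constant probability, because $K_5$
is not planar. But they can cross only at a triangle, hence only next to the
solution, and this is unlikely. For \oct{} we add a layering argument for planar
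graphs. The results we import, stated in Sections~\ref{sec:prelim},
\ref{sec:oct}, and~\ref{sec:dp}, are about general or planar graphs. Everything
about disks is proved here.

Several ideas come from earlier work. Removing large cliques and large matchings in
neighborhoods is the aim of the branching in~\cite{lok22,aco}, which our set $X$
replaces. Playing a flow against the crossings of a complete graph is the method of
Biswal, Lee, and Rao~\cite{blr} and of Matou\v{s}ek~\cite{strings}; we adapt it so
that the bound depends on the solution size instead of the size of the graph.
Drawings in which the edges crossing any one edge have a small vertex cover were
studied in~\cite{cover,gap}. Contracting layers to solve \oct{} is due to
Bandyapadhyay et al.~\cite{minorfree} and Marx et al.~\cite{mmnt}.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|ccc|c|c|}
\hline
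\textsc{Triangle Hitting} & \textsc{FVS} & \textsc{OCT} & robust? & \\
\hline\hline
$9/10$ & $13/14$ & $27/28$ & yes & \cite{lok22}\\
$4/5$  & $9/10$  & $19/20$ & yes & \cite{aco}\\
$2/3$  & $7/8$   & $15/16$ & no  & \cite{aco}\\
$3/4$  & --      & --      & yes & \cite{pseudo,kick}\\
--     & $6/7$   & --      & no  & \cite{pseudo}\\
--     & $2/3$   & --      & yes & \cite{lok26}\\
$2/3$  & $2/3$   & $2/3$   & yes & this paper\\
\hline
\end{tabular}
\vspace{2mm}
\caption{An entry $c$ stands for running time $2^{\tilde O(k^c)}n^{O(1)}$ on disk
graphs. The entries for \textsc{OCT} refer to randomized algorithms.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}
We write $N(v)$ for the neighborhood of $v$, $G[U]$ for the subgraph induced by $U$,
and $G/U$ for the graph in which each component of $G[U]$ is contracted to a vertex.
A solution to any of the three problems meets every triangle, that is, it is a
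\emph{triangle hitting set}. We assume $k\ge2$.

\subsubsection{Disk graphs.}
In a disk graph, each vertex $v$ is a point in the plane with a radius $r_v$, and
$uv$ is an edge if and only if $|uv|\le r_u+r_v$. Let $D(v)$ be the closed disk of
radius $r_v$ around $v$. After enlarging the radii slightly and perturbing the
points, we may assume that the points are distinct and that no three are collinear.
We draw every edge as a straight segment. Two edges \emph{cross} if they have no
common endpoint and their segments meet. The disks and the drawing appear only in
the analysis.

\subsubsection{Tree decomposition.}
A tree decomposition of $G$ is a tree with a set of vertices of $G$, called a
\emph{bag}, at each node. Every vertex and every edge must lie in some bag, and the
bags containing any given vertex must form a subtree. The treewidth $\tw(G)$ is the
least possible size of a largest bag, minus one. It does not increase under taking
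minors, it drops by at most one when a vertex is deleted, and it equals the largest
treewidth of a block.

\subsubsection{Flows and drawings.}
We use two classical facts. The first is the approximate max-flow min-cut theorem
of Leighton and Rao~\cite{lr} for vertex capacities (see also~\cite{fhl}), in the
form used in~\cite[Section~3]{marx}. It says that a graph of treewidth $g$ has
$\Theta(g)$ vertices between all pairs of which $\Omega(1/(g\log g))$ units of flow
can be sent simultaneously, with at most one unit through each vertex. Dividing by
the total flow gives the following statement.

\begin{lemma}[\cite{lr,fhl,marx}]\label{lem:flow}
Let $H$ be a graph of treewidth $g\ge2$. There are a nonempty set $T\subseteq V(H)$
and, for all $s,t\in T$, a probability distribution $\mu_{st}$ on the $s$--$t$
paths of $H$ with the following property. If $s$ and $t$ are chosen independently
and uniformly from $T$, and $P$ is drawn from $\mu_{st}$, then each vertex of $H$
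lies on $P$ with probability $O((\log g)/g)$.
\end{lemma}

\begin{lemma}[van Kampen--Flores; see~\cite{borsuk}]\label{lem:k5}
Under every continuous map from $K_5$ to the plane, some two edges without a common
endpoint have intersecting images.
\end{lemma}

\section{Triangle Hitting Set}\label{sec:tri}
We first prove the two lemmas that all three algorithms share, and then apply them
to \trihit.

\subsection{Making the Graph Light}
Call a graph $G$ \emph{$q$-light} if, for every vertex $v$, the graph $G[N(v)]$ has
a vertex cover $C(v)$ of size at most $4q$. Note that a clique in such a graph has
at most $4q+2$ vertices.

\begin{lemma}\label{lem:light}
Given a disk graph $G$ and an integer $q\ge12$, we can compute in polynomial time a
set $X$ such that $G-X$ is $q$-light and $|X\setminus S|\le 24|S|/q$ for every
triangle hitting set $S$ of $G$.
\end{lemma}
\begin{proof}
We start with a standard observation (cf.~\cite{marathe}). Let $v$ have the
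smallest radius, and divide the plane into six sectors of $60^\circ$ around $v$. If
two neighbors $a,b$ of $v$ lie in one sector and $|va|\ge|vb|$, then
$|ab|\le|va|\le r_v+r_a\le r_b+r_a$, so they are adjacent. Hence any $13$ neighbors
of $v$ contain a triangle. This last property can be tested in polynomial time
without the disks. By repeatedly removing a vertex that has it in the remaining
graph, we obtain an order of $V(G)$ in which, for every triangle hitting set $S$,
\begin{equation}\label{eq:order}
\text{each vertex has at most $12$ later neighbors outside $S$.}
\end{equation}
We build $X$ in two phases. Each adds at most $12|S|/q$ vertices outside $S$.

First, for every vertex $v$, compute a maximal matching $M_v$ among the earlier
neighbors of $v$, and put $v$ into $X$ if $|M_v|\ge q$. If such a vertex $v$ is not
in $S$, then $S$ meets every edge of $M_v$, so $v$ is a later neighbor of at least
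$q$ vertices of $S$. By~\eqref{eq:order}, there are at most $12|S|/q$ such vertices.

Second, while some vertex has at least $2q$ later neighbors outside $X$, put all
these neighbors into $X$. By~\eqref{eq:order}, each round adds at most $12$ vertices
outside $S$, and thus at least $q$ vertices of $S$. So there are at most $|S|/q$
rounds.

Now let $v\notin X$. In $G-X$, every edge between two neighbors of $v$ contains a
later neighbor of $v$ or a vertex of $M_v$, and there are fewer than $2q$ vertices
of each kind. \qed
\end{proof}

\subsection{Treewidth of Light Disk Graphs}
The next lemma extends the usual proof that triangle-free disk graphs are planar
(cf.~\cite{chromatic}).

\begin{lemma}\label{lem:cross}
Let $G$ be a $q$-light disk graph.
\begin{enumerate}
\item[(a)] If two edges cross, then three of their four endpoints form a triangle.
\item[(b)] For every edge $e$, some set $K(e)$ of $O(q)$ vertices contains an
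endpoint of every edge that crosses $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=ab$, and fix a point $p\in D(a)\cap D(b)$ on the segment $ab$. Let $K(e)$
consist of $C(a)$, $C(b)$, and the clique of all vertices whose disks contain $p$.
Suppose that an edge $cd$ crosses $e$. By symmetry, we may assume that it meets the
segment $ap$. The triangle inequality through the common point gives
\[
|ac|+|pd|\le|ap|+|cd|\le r_a+r_c+r_d .
\]
Thus $ac$ is an edge or $p\in D(d)$. Likewise, $ad$ is an edge or $p\in D(c)$. If
$p$ lies in $D(c)$ or $D(d)$, then that endpoint belongs to $K(e)$ and forms a
triangle with $a$ and $b$. Otherwise $acd$ is a triangle, and so $c$ or $d$ belongs
to $C(a)$. \qed
\end{proof}

\begin{lemma}\label{lem:main}
Let $G$ be a $q$-light disk graph with a triangle hitting set $S$ of size at most
$k$. Let $H$ be a minor of $G$ of treewidth $g\ge2$, and let $Y\subseteq V(H)$ and
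$w\ge1$ satisfy $\tw(H-Y)<w$. Then
\[
g/\log g=O\bigl(\sqrt{qk}+\sqrt{w|Y|}+w\bigr).
\]
\end{lemma}
\begin{proof}
Let $P$ be the random path in $H$ given by Lemma~\ref{lem:flow}, and let
$\eps=O((\log g)/g)$ bound the probability that it contains any given vertex.

The vertices of $H$ correspond to disjoint connected branch sets in $G$. Fix a root
in each branch set. For every $s$--$t$ path $R$ of $H$, fix a path $\hat R$ of $G$
that joins the roots of $s$ and $t$ and stays inside the branch sets of the
vertices of $R$. Then each vertex of $G$ lies on $\hat P$ with probability at most
$\eps$.

Choose $s_1,\dots,s_5$ independently and uniformly from $T$, and for all $i<j$ draw
a path $P_{ij}$ independently from $\mu_{s_is_j}$. The ten curves $\hat P_{ij}$
define a continuous map from $K_5$ to the plane. By Lemma~\ref{lem:k5}, the curves
of one of the $15$ pairs of disjoint edges of $K_5$ meet. The two paths of any fixed
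such pair are independent copies of $P$. Hence, if $P'$ is an independent copy of
$P$, the curves $\hat P$ and $\hat P'$ meet with probability at least $1/15$.
Whenever they meet, one of the following three events occurs.

\smallskip\noindent
\emph{An edge of $\hat P$ crosses an edge of $\hat P'$.}
By Lemma~\ref{lem:cross}(a), one of the two edges has an endpoint in $S$. Say it is
the edge $e$ of $\hat P$. Then $\hat P'$ contains a vertex of $K(e)$. The expected
number of edges of $\hat P$ with an endpoint in $S$ is at most $2k\eps$, and given
$P$, the path $\hat P'$ meets each of their sets $K(e)$ with probability $O(q\eps)$.
Together with the symmetric case, this event has probability $O(qk\eps^2)$.

\smallskip\noindent
\emph{$P$ and $P'$ share a vertex in $Y$.}
This has probability at most $|Y|\eps^2$.

\smallskip\noindent
\emph{$P$ and $P'$ share a vertex outside $Y$.}
Root a tree decomposition of $H-Y$ with bags of size at most $w$. The bags meeting a
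path of $H-Y$ form a subtree; call the highest of them the \emph{top bag} of the
path. If two subtrees intersect, one contains the highest node of the other. So $P'$
meets the top bag of a component of $P-Y$, or the same holds with $P$ and $P'$
exchanged. The expected number of components of $P-Y$ is at most $1+|Y|\eps$, and
given $P$, the path $P'$ meets each of their top bags with probability at most
$w\eps$. So this event has probability at most $2w\eps(1+|Y|\eps)$.

\smallskip
Adding up, we get $1/15\le O(qk\eps^2+w|Y|\eps^2+w\eps)$. Therefore
$1/\eps=O(\sqrt{qk}+\sqrt{w|Y|}+w)$. \qed
\end{proof}

\subsection{The Algorithm}\label{sec:common}
All three algorithms begin in the same way. Let $q=12\lceil k^{1/3}\rceil$, and
compute the set $X$ of Lemma~\ref{lem:light}. Every solution $S$ of size at most $k$
satisfies $|X\setminus S|\le2k^{2/3}$, so we may reject if $|X|>3k$. Otherwise we try
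all $2^{O(k^{2/3}\log k)}$ subsets $B\subseteq X$ of size at most $2k^{2/3}$. For
each of them we put $X\setminus B$ into the solution and continue with
$G_B=G-(X\setminus B)$.

We finish each guess by dynamic programming (Lemma~\ref{lem:dp}), dropping the guess
if the treewidth exceeds the bound $O(k^{2/3}\log k)$ proved below, and we output
the smallest solution found if its size is at most $k$. Every output is then a valid
solution. So it suffices to fix a solution $S$ of size at most $k$ and to bound the
treewidth for the guess $B=X\setminus S$. Since $G-X$ is $q$-light and has the
triangle hitting set $S\setminus X$, Lemma~\ref{lem:main} gives the following.

\begin{corollary}\label{cor:main}
Let $H$ be a minor of $G-X$, and let $\tw(H-Y)<w$ for some $Y\subseteq V(H)$. If
$1\le w=O(q)$ and $w|Y|=O(qk)$, then $\tw(H)=O(k^{2/3}\log k)$.
\end{corollary}

\begin{theorem}\label{thm:tri}
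\trihit{} on disk graphs can be solved in time $2^{O(k^{2/3}\log k)}n^{O(1)}$
without a geometric representation.
\end{theorem}
\begin{proof}
Let $G'$ be obtained from $G_B$ by removing all edges that lie in no triangle of
$G_B$. The two graphs have the same triangles, and $H=G'-B$ is a subgraph of $G-X$.
Let $Y$ consist of all vertices $v\in S\setminus X$ together with their covers
$C(v)$ in $G-X$. Then $|Y|\le(4q+1)k$.

Every edge $xy$ of $H$ lies in a triangle $xyz$ of $G_B$. This triangle contains a
vertex of $S$, which is outside $X$ because $G_B$ has no vertex of $S\cap X$. If
this vertex is $x$ or $y$, then it is in $Y$. If it is $z$, then $x$ or $y$ is in
$C(z)\subseteq Y$. So $H-Y$ has no edges, and Corollary~\ref{cor:main} applies with
$w=1$. Hence $\tw(G')\le|B|+\tw(H)=O(k^{2/3}\log k)$, and we apply
Lemma~\ref{lem:dp}(a) to $G'$. \qed
\end{proof}

\section{Feedback Vertex Set and Odd Cycle Transversal}
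We keep the notation of Section~\ref{sec:common}. What changes is the choice of
$H$, $Y$, and $w$.

\subsection{Feedback Vertex Set}
Here the solution itself serves as $Y$.

\begin{theorem}\label{thm:fvs}
\fvs{} on disk graphs can be solved in time $2^{O(k^{2/3}\log k)}n^{O(1)}$ without a
geometric representation.
\end{theorem}
\begin{proof}
Let $H=G-X$ and $Y=S\setminus X$. Then $H-Y$ is a forest, so
Corollary~\ref{cor:main} applies with $w=2$. Hence
$\tw(G_B)\le|B|+\tw(H)=O(k^{2/3}\log k)$, and we apply Lemma~\ref{lem:dp}(b) to
$G_B$. \qed
\end{proof}

\subsection{Odd Cycle Transversal}\label{sec:oct}
A bipartite disk graph can have large treewidth, so we first contract connected sets
that avoid the solution. The next lemma is a variant of the planar contraction
theorems of~\cite{minorfree,mmnt}. Those give treewidth $O(q+|Z'|)$, whereas we
delete $O(|Z'|)$ vertices and obtain treewidth $O(q)$.

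\begin{lemma}\label{lem:layers}
Given a planar graph $F$ and an integer $q\ge2$, we can partition $V(F)$ in
polynomial time into sets $Z_1,\dots,Z_q$ with the following property. For every $i$
and every $Z'\subseteq Z_i$, the graph $J=(F-Z')/(Z_i\setminus Z')$ has a set $Y_0$
of at most $2|Z'|$ vertices such that $\tw(J-Y_0)\le3q+2$.
\end{lemma}
\begin{proof}
Embed $F$ in the plane. Let the layer $L_j$ consist of the vertices on the outer
face after $L_1,\dots,L_{j-1}$ have been deleted, and let $Z_i$ be the union of the
layers $L_j$ with $j\equiv i\pmod q$. We use the following standard facts. Every
edge joins equal or consecutive layers, so each vertex of $J$ comes from a single
layer. Any $q+1$ consecutive layers induce a $(q+1)$-outerplanar graph, which has
treewidth at most $3q+2$~\cite{arboretum}. Finally, $F[L_j]$ is outerplane, so each
of its bounded faces is bounded by a cycle, and each of its blocks with at least
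three vertices has a Hamiltonian cycle.

Call a block of $F[Z_i]$ \emph{broken} if it has at least two vertices in $Z'$. The
incidence graph between the broken blocks and $Z'$ is a forest in which every block
has degree at least two, so it has at most $2|Z'|$ edges. By Hamiltonicity, deleting
$m\ge1$ vertices from a block leaves at most $m$ connected pieces. Thus deleting
$Z'$ leaves at most one piece of each unbroken block, and at most $2|Z'|$ pieces of
all broken blocks together. Each piece is contracted into a single vertex of $J$.
Let $Y_0$ be the set of vertices of $J$ that contain a piece of a broken block. Then
$|Y_0|\le2|Z'|$, and every block of $F[Z_i]$ is represented by at most one vertex of
$J-Y_0$.

Let $j\equiv i\pmod q$, and let $A$ be a component of
$F[L_{j+1}\cup L_{j+2}\cup\cdots]$. It lies in a bounded face of $F[L_j]$, so all
its neighbors in $F-A$ lie in one block of $F[L_j]$. Therefore, in $J-Y_0$, the
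vertices coming from $A$ are separated from all other vertices by at most one
vertex, which is in layer $j$. It follows that no block of $J-Y_0$ has vertices both
in a layer before $j$ and in a layer after $j$. So every block of $J-Y_0$ is a minor
of a subgraph of $F$ induced by $q+1$ consecutive layers, and has treewidth at most
$3q+2$. \qed
\end{proof}

To guess $Z'$, we use a consequence of the kernel of Kratsch and Wahlstr\"om, as
do~\cite{lok22,aco}. It holds for all graphs and is our only use of randomness.

\begin{lemma}[\cite{kw}; see the small candidate set lemma in~\cite{minorfree}]
\label{lem:cand}
Given a graph $G$ and an integer $k$, a randomized polynomial-time algorithm outputs
a set $W$ of $k^{O(1)}$ vertices. If $G$ has an odd cycle transversal of size at
most $k$, then $W$ contains one with probability at least $1-2^{-n}$.
\end{lemma}

\begin{theorem}\label{thm:oct}
\oct{} on disk graphs can be solved in time $2^{O(k^{2/3}\log k)}n^{O(1)}$, with
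probability at least $1-2^{-n}$, without a geometric representation.
\end{theorem}
\begin{proof}
Compute the set $W$ of Lemma~\ref{lem:cand}. We may assume that $S\subseteq W$. Let
$M$ be the union of a maximal family of vertex-disjoint triangles of $G-X$. Each of
these triangles meets $S$, so $|M|\le3k$. The graph $F=G-X-M$ has no triangle, so it
is planar by Lemma~\ref{lem:cross}(a). Apply Lemma~\ref{lem:layers} to $F$ and $q$.

For some $i$, the set $Z'=S\cap Z_i$ has at most $k/q\le k^{2/3}$ vertices. We guess
$i$ and $Z'$ along with $B$. Since $Z'\subseteq W$, there are
$2^{O(k^{2/3}\log k)}$ choices. We put $Z'$ into the solution, and let $G'=G_B-Z'$
and $Q=Z_i\setminus Z'$. For the right guess, the rest of $S$ is an odd cycle
transversal of $G'$ that is disjoint from $Q$.

The graph $H=(G'/Q)-B$ is a minor of $G-X$, and $H-M$ is the graph $J$ of
Lemma~\ref{lem:layers}. So Corollary~\ref{cor:main} applies with $Y=M\cup Y_0$,
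which has at most $5k$ vertices, and $w=3q+3$. Hence
$\tw(G'/Q)\le|B|+\tw(H)=O(k^{2/3}\log k)$, and we apply Lemma~\ref{lem:dp}(c) to
$G'$ and $Q$. \qed
\end{proof}

\section{Dynamic Programming on Tree Decompositions}\label{sec:dp}
It remains to record the standard algorithms used in the last step.

\begin{lemma}\label{lem:dp}
Given a graph $G$, a set $Q\subseteq V(G)$, and an integer $\tau$, each of the
following can be done in $2^{O(\tau)}n^{O(1)}$ time.
\begin{enumerate}
\item[(a)] Find a minimum triangle hitting set, or report that $\tw(G)>\tau$.
\item[(b)] Find a minimum feedback vertex set, or report that $\tw(G)>\tau$.
\item[(c)] Find a smallest odd cycle transversal among those disjoint from $Q$, or
report that there is none or that $\tw(G/Q)>\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Within this time we can find a tree decomposition of $G$, or of $G/Q$, of width
$O(\tau)$, or conclude that the treewidth exceeds $\tau$~\cite[Chapter~7]{book}.
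Part~(b) is then the algorithm of Bodlaender et al.~\cite{rank}.

For~(a), each vertex has the state \emph{kept} or \emph{deleted}, and each triangle
must contain a deleted vertex. For~(c), each vertex outside $Q$ has the state
\emph{black}, \emph{white}, or \emph{deleted}, and the states of a component of
$G[Q]$ are its proper two-colorings, of which there are at most two. No edge of $G$
may have two black or two white endpoints.

In both cases, each vertex of the decomposed graph has at most three states, and
each constraint involves a clique of that graph, which lies in some bag. For every
node and each of the $3^{O(\tau)}$ assignments to its bag, we compute bottom-up the
least number of deleted vertices in a valid extension to the bags of its subtree.
\qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{aco} An, S., Cho, K., Oh, E.: Faster algorithms for cycle hitting problems
on disk graphs. In: WADS (2023). arXiv:2311.03665

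\bibitem{anoh} An, S., Oh, E.: Feedback vertex set on geometric intersection graphs.
In: ISAAC (2021). arXiv:2107.03861

\bibitem{minorfree} Bandyapadhyay, S., Lochet, W., Lokshtanov, D., Saurabh, S., Xue,
J.: Subexponential parameterized algorithms for cut and cycle hitting problems on
$H$-minor-free graphs. In: SODA (2022). arXiv:2111.14196

\bibitem{unitoct} Bandyapadhyay, S., Lochet, W., Lokshtanov, D., Saurabh, S., Xue,
J.: True contraction decomposition and almost ETH-tight bipartization for unit-disk
graphs. In: SoCG (2022)

\bibitem{pseudo} Berthe, G., Bougeret, M., Gon\c{c}alves, D., Raymond, J.-F.:
Feedback vertex set for pseudo-disk graphs in subexponential FPT time.
arXiv:2410.23878 (2024)

\bibitem{kick} Berthe, G., Bougeret, M., Gon\c{c}alves, D., Raymond, J.-F.: Kick the
cliques. arXiv:2407.01465 (2024)

\bibitem{blr} Biswal, P., Lee, J.R., Rao, S.: Eigenvalue bounds, spectral
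partitioning, and metrical deformations via flows. J. ACM 57(3) (2010)

\bibitem{arboretum} Bodlaender, H.L.: A partial $k$-arboretum of graphs with bounded
treewidth. Theor. Comput. Sci. 209, 1--45 (1998)

\bibitem{rank} Bodlaender, H.L., Cygan, M., Kratsch, S., Nederlof, J.: Deterministic
single exponential time algorithms for connectivity problems parameterized by
treewidth. Inf. Comput. 243, 86--111 (2015)

\bibitem{book} Cygan, M., Fomin, F.V., Kowalik, {\L}., Lokshtanov, D., Marx, D.,
Pilipczuk, M., Pilipczuk, M., Saurabh, S.: Parameterized Algorithms. Springer (2015)

\bibitem{bidim} Demaine, E.D., Fomin, F.V., Hajiaghayi, M., Thilikos, D.M.:
Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free
graphs. J. ACM 52(6), 866--893 (2005)

\bibitem{fhl} Feige, U., Hajiaghayi, M., Lee, J.R.: Improved approximation
algorithms for minimum weight vertex separators. SIAM J. Comput. 38(2), 629--657
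(2008)

\bibitem{cover} Hendrey, K., Karol, N., Wood, D.R.: Structure of $k$-matching-planar
graphs. arXiv:2507.22395 (2025)

\bibitem{kw} Kratsch, S., Wahlstr\"om, M.: Representative sets and irrelevant
vertices: new tools for kernelization. J. ACM 67(3) (2020)

\bibitem{lr} Leighton, T., Rao, S.: Multicommodity max-flow min-cut theorems and
their use in designing approximation algorithms. J. ACM 46(6), 787--832 (1999)

\bibitem{lok22} Lokshtanov, D., Panolan, F., Saurabh, S., Xue, J., Zehavi, M.:
Subexponential parameterized algorithms on disk graphs (extended abstract). In: SODA
(2022)

\bibitem{lok26} Lokshtanov, D., Panolan, F., Saurabh, S., Xue, J., Zehavi, M.: Vertex
deletion on $H$-induced-minor-free graphs: subexponential FPT algorithms and
approximation schemes. arXiv:2611.09071 (2026)

\bibitem{planaroct} Lokshtanov, D., Saurabh, S., Wahlstr\"om, M.: Subexponential
parameterized odd cycle transversal on planar graphs. In: FSTTCS (2012)

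\bibitem{chromatic} Malesi\'nska, E., Piskorz, S., Wei{\ss}enfels, G.: On the
chromatic number of disk graphs. Networks 32(1), 13--22 (1998)

\bibitem{marathe} Marathe, M.V., Breu, H., Hunt III, H.B., Ravi, S.S., Rosenkrantz,
D.J.: Simple heuristics for unit disk graphs. Networks 25(2), 59--68 (1995)

\bibitem{marx} Marx, D.: Can you beat treewidth? Theory Comput. 6, 85--112 (2010)

\bibitem{mmnt} Marx, D., Misra, P., Neuen, D., Tale, P.: A framework for
parameterized subexponential algorithms for generalized cycle hitting problems on
planar graphs. In: SODA (2022). arXiv:2110.15098

\bibitem{borsuk} Matou\v{s}ek, J.: Using the Borsuk--Ulam Theorem. Springer (2003)

\bibitem{strings} Matou\v{s}ek, J.: Near-optimal separators in string graphs.
Combin. Probab. Comput. 23(1), 135--139 (2014)

\bibitem{gap} Wood, D.R.: Expansion of gap-planar graphs. arXiv:2509.03121 (2025)
\end{thebibliography}
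\end{document}
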